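\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{What participation probabilities reveal about strategy-proof mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang (2023) proves that, on rich preference domains, an individually rational and strategy-proof mechanism stochastically dominates another if it makes every agent weakly more likely to participate. We remove the richness assumption. On an arbitrary domain, we determine which pairs of allocations are compatible with such a ranking of participation, and we find the optimal constant in the resulting welfare comparison. This gives necessary and sufficient domain conditions for Zhang's theorem and for its deterministic predecessor. We also find necessary and sufficient conditions for mechanisms that elicit cardinal utilities. Optimality and necessity are proved when each agent can be served alone and preferences are continuous on compact, for example finite, outcome sets.
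\end{abstract}

\section{Introduction}

Most markets allow agents to walk away. For individually rational (IR) and strategy-proof mechanisms, who walks away says a great deal about what agents receive. Say that $\psi'$ \emph{weakly size dominates} $\psi$ if, at every preference profile, every agent is at least as likely to participate under $\psi'$ as under $\psi$. \citet[Theorem 1]{zhang} proves that $\psi'$ then weakly stochastically dominates $\psi$. His result extends to random mechanisms a theorem of \citet{am}, henceforth AM.

Both theorems assume a rich preference domain. Zhang's assumption is stronger than AM's, and he explains why his proof needs the difference. This leaves open whether the theorem needs it, and what can be said when richness fails. We answer both questions.

\begin{itemize}
\item Theorem \ref{thm:exact} lists all the restrictions that size dominance places on the two allocations chosen at a profile. It assumes no richness.

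\item Theorem \ref{thm:constant} shows that $\psi'$ gives an agent's upper contour set $U$ at least $\kappa(U)$ times the probability that $\psi$ gives it. With finitely many outcomes, $1/\kappa(U)$ is the fractional covering number of $U$ by the acceptable sets that the domain provides inside $U$. The constant is optimal on each domain, even for mechanisms with identical participation probabilities.

\item Consequently, the theorem for random mechanisms holds if and only if $\kappa\equiv1$. The theorem for deterministic mechanisms holds if and only if AM's richness does, which for finitely many outcomes means $\kappa>0$. In particular, AM's richness does not suffice for random mechanisms.

\item Theorem \ref{thm:cardinal} treats mechanisms that elicit cardinal utilities and are strategy-proof only in expected utility. It characterizes the domains on which size dominance implies higher expected utility, both when agents may exit only before the lottery is drawn and when they may exit afterwards.
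\end{itemize}

The ordinal inequalities follow from a short chain of incentive constraints. The main work lies in the converses. There we must construct, on an arbitrary domain, two mechanisms whose welfare differences are hidden from the participation probabilities of all types at once.

Section \ref{sec:model} sets up the model and Section \ref{sec:main} contains the main results. Section \ref{sec:app} treats short preference lists, payments, and cardinal improvements of non-wasteful mechanisms. Section \ref{sec:conc} concludes. The longest construction is in the Appendix.

\paragraph{Related literature.} The closest results are those of AM and Zhang. The device of testing a mechanism on a type with a better outside option appears earlier in \citet{apr} and \citet{erdil}. The first part of our Theorem \ref{thm:exact} uses this device, with inequalities in place of Zhang's contraction-invariance. For finitely many outcomes, the condition $\kappa\equiv 1$ is only slightly weaker than Zhang's richness. Our contribution there is its necessity, together with the exact description of what happens without it. For infinitely many outcomes, the condition also admits standard domains that Zhang's excludes.

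The corresponding question about revenue equivalence is studied by \citet{co} and \citet{hmuv}. There the whole allocation rule is given and payments are to be recovered. Here only the probability of participation is given. When the domain is closed under raising the outside option, the sufficiency part of Theorem \ref{thm:cardinal} is the familiar envelope argument \citep{myerson,ms}. Among recent papers on outside options, \citet{hkt} design optimal lotteries for agents who may reject the realized offer, and \citet{be} quantify the waste of strategy-proof mechanisms on the full strict domain.

\section{Model}\label{sec:model}

There is a finite set $I$ of agents. Agent $i$ has a nonempty measurable space $X_i$ of outcomes in which he participates, and an outside option $o_i\notin X_i$. Let $\bar X_i=X_i\cup\{o_i\}$. The feasible deterministic allocations form a subset of $\prod_i\bar X_i$. The abstract model of AM and Zhang is the case in which $X_i$ is the set of allocations where $i$ participates.

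The domain $\R_i$ is a nonempty set of preferences on $\bar X_i$. Each has a measurable utility representation, which we normalize to zero at $o_i$. Let $\R=\prod_i\R_i$. For $\succsim_i\in\R_i$ we use the following terms.
\begin{itemize}
\item $A(\succsim_i)=\{x\in X_i:x\succ_i o_i\}$ and $W(\succsim_i)=\{x\in X_i:x\succsim_i o_i\}$ are the sets of strictly and weakly acceptable outcomes.
\item $U\subseteq\bar X_i$ is an \emph{upper set} if $x\in U$ and $y\succsim_i x$ imply $y\in U$.
\item A \emph{target} is a nonempty set $\{x:x\succ_i a\}$, where $a\in\bar X_i$ and $a\succsim_i o_i$. If $X_i$ is finite, the targets are the nonempty upper sets that exclude $o_i$.
\end{itemize}

Earlier work uses three domain conditions, each imposed for all $i$ and all $\succsim_i\in\R_i$. We assume none of them.
\begin{itemize}
\item \emph{No indifference (NI)}: $A(\succsim_i)=W(\succsim_i)$.
\item \emph{AM's richness}: if $a,b\in X_i$ and $b\succ_i a\succsim_i o_i$, then some $\succsim'\in\R_i$ has $b\in A(\succsim')$ and $W(\succsim')\subseteq\{x:x\succ_i a\}$.
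\item \emph{Zhang's richness}: for all such $a,b$, some $\succsim'\in\R_i$ has $A(\succsim')=W(\succsim')=\{x:x\succsim_i b\}$ and ranks $b$ weakly last in this set.
\end{itemize}

Our converse statements use two assumptions on the environment.

\begin{assumption}[Regularity]
Each $X_i$ is a compact metric space with its Borel sets, and each preference in $\R_i$ has a utility representation that is continuous on $X_i$.
\end{assumption}

\begin{assumption}[Solo service]
For every $i$ and $x\in\bar X_i$, it is feasible to give $x$ to $i$ and outside options to all other agents.
\end{assumption}

\begin{remark}
Regularity is automatic for finite outcome sets. In the object assignment model, $X_i$ is a finite set $O$ of objects, each with at least one copy, and $o_i=\emptyset$. Both assumptions then hold on every domain.
\end{remark}

\subsection{Random allocation}

An \emph{allocation} $p$ is a probability measure on the feasible deterministic allocations, and $p_i$ is its marginal on $\bar X_i$. It is \emph{IR} if each $p_i$ is concentrated on $W(\succsim_i)\cup\{o_i\}$. Agent $i$'s \emph{participation size} is $p_i[X_i]$.

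\begin{definition}
An allocation $p'$ \textbf{weakly size dominates} $p$ if $p'_i[X_i]\ge p_i[X_i]$ for all $i$. It \textbf{weakly stochastically dominates} $p$ at $\succsim_I$ if $p'_i[U]\ge p_i[U]$ for all $i$ and all upper sets $U$ of $\succsim_i$. When the respective inequalities are all equalities, $p$ and $p'$ are \textbf{size-equivalent} or \textbf{welfare-equivalent}.
\end{definition}

\subsection{Mechanism}

A \emph{mechanism} $\psi$ maps each profile in $\R$ to an allocation. The notions above apply to mechanisms when they hold at every profile. A mechanism is \emph{strategy-proof} if
\[
\psi_i(\succsim_I)[U]\ge\psi_i(\succsim',\succsim_{-i})[U]
\]
for all $\succsim_I\in\R$, $i\in I$, $\succsim'\in\R_i$ and upper sets $U$ of $\succsim_i$.

A \emph{rule for $i$} maps $\R_i$ to lotteries on $\bar X_i$. IR and strategy-proofness of rules are defined in the same way. Under Solo service, a rule for $i$ becomes a mechanism with the same properties if all other agents always receive their outside options.

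\section{Main results}\label{sec:main}

We first identify the relation that takes the place of stochastic dominance on an arbitrary domain.

\begin{definition}
An allocation $p'$ \textbf{$\R$-dominates} $p$ at $\succsim_I$ if it weakly size dominates $p$ and
\begin{equation}\label{eq:Rdom}
p'_i[U]\ge p_i[A(\succsim')]
\end{equation}
for every $i$, every upper set $U$ of $\succsim_i$, and every $\succsim'\in\R_i$ with $W(\succsim')\subseteq U$.
\end{definition}

\begin{theorem}\label{thm:exact}
Fix a profile $\succsim_I\in\R$.
\begin{enumerate}
\item If $\psi$ and $\psi'$ are IR and strategy-proof and $\psi'$ weakly size dominates $\psi$, then $\psi'(\succsim_I)$ $\R$-dominates $\psi(\succsim_I)$.
\item Assume Regularity and Solo service. Let $p$ and $p'$ be IR at $\succsim_I$, and let $p'$ $\R$-dominate $p$. Then there are IR and strategy-proof mechanisms $\psi$ and $\psi'$ such that $\psi'$ weakly size dominates $\psi$, $\psi(\succsim_I)=p$ and $\psi'(\succsim_I)=p'$.
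\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $W(\succsim')\subseteq U$, and write $\succsim'_I=(\succsim',\succsim_{-i})$. Then
\begin{align*}
\psi'_i(\succsim_I)[U]&\ge\psi'_i(\succsim'_I)[U]\ge\psi'_i(\succsim'_I)[X_i]\ge\psi_i(\succsim'_I)[X_i]\\
&\ge\psi_i(\succsim'_I)[A(\succsim')]\ge\psi_i(\succsim_I)[A(\succsim')].
\end{align*}
The five steps use strategy-proofness of $\psi'$, IR of $\psi'$, size dominance, the inclusion $A(\succsim')\subseteq X_i$, and strategy-proofness of $\psi$ for type $\succsim'$.

(2) We construct two rules for each agent $i$.

The rule $f_i$ draws $x$ from $p_i$ and offers the menu $\{x,o_i\}$. Type $\succsim_i$ takes $x$. Every other type takes $x$ if it is strictly acceptable, and $o_i$ otherwise.

The rule $f'_i$ draws $x$ from $p'_i$ and offers the menu $L(x)=\{y\in\bar X_i:x\succsim_i y\}$. This menu is defined by the fixed preference $\succsim_i$, whatever the report. Type $\succsim_i$ takes $x$. Every other type takes a best element of $L(x)\cap X_i$ if this set contains a weakly acceptable outcome, and $o_i$ otherwise.\footnote{For $x\in X_i$, the correspondence $L(x)\cap X_i$ has nonempty values and a closed graph. Over such a correspondence between compact metric spaces, a continuous function has a Borel selection of maximizers, by the measurable maximum theorem \citep[Theorem 18.19]{ab}.}

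Because $p$ and $p'$ are IR, each menu almost surely contains $o_i$, and each type almost surely receives a best element of it. The menus do not depend on the report. So both rules are IR and strategy-proof. Moreover, $f_i(\succsim_i)=p_i$ and $f'_i(\succsim_i)=p'_i$.

We claim that every type participates at least as often under $f'_i$ as under $f_i$. For $\succsim_i$ this is assumed. Any other type $\succsim'$ has size $p_i[A(\succsim')]$ under $f_i$, which is zero if $W(\succsim')$ is empty. Otherwise, let $z$ be a $\succsim_i$-worst element of the compact set $W(\succsim')$, and let $U=\{x:x\succsim_i z\}$. Then $W(\succsim')\subseteq U$. Whenever $f'_i$ draws $x\in U$, the menu contains $z$, so type $\succsim'$ participates. His size is therefore at least $p'_i[U]$, and \eqref{eq:Rdom} proves the claim.

Now let $\psi(\succsim_I)=p$. If exactly one agent $i$ departs from $\succsim_I$, serve him alone according to $f_i$. If two or more agents depart, give everyone his outside option. Thus agent $i$ faces $f_i$ when the others report $\succsim_{-i}$, and otherwise receives $o_i$ whatever he reports. Define $\psi'$ in the same way from $p'$ and the rules $f'_i$. These mechanisms have all the required properties.
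\end{proof}

Our second result measures how far size dominance can fall short of stochastic dominance.

\begin{definition}
The \textbf{coverage} of a target $U$ of agent $i$ is
\[
\kappa_i(U)=\inf_{\mu}\ \sup\big\{\mu[A(\succsim')]:\ \succsim'\in\R_i,\ W(\succsim')\subseteq U\big\},
\]
where $\mu$ ranges over probability measures on $U$, and an empty supremum is zero.
\end{definition}

Suppose $X_i$ is finite. Put nonnegative weights on the sets $A(\succsim')$ with $W(\succsim')\subseteq U$, so that every point of $U$ is covered with weight at least one. By linear programming duality, the least possible total weight is $1/\kappa_i(U)$.

\begin{theorem}\label{thm:constant}
Fix $\succsim_I\in\R$, an agent $i$, and a target $U$ of $\succsim_i$.
\begin{enumerate}
\item If $\psi$ and $\psi'$ are IR and strategy-proof and $\psi'$ weakly size dominates $\psi$, then
\[
\psi'_i(\succsim_I)[U]\ge\kappa_i(U)\,\psi_i(\succsim_I)[U].
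\]
\item Assume Regularity and Solo service. For every $\eps>0$ there are size-equivalent, IR and strategy-proof mechanisms $\psi$ and $\psi'$ such that $\psi$ weakly stochastically dominates $\psi'$ and
\[
\psi_i(\succsim_I)[U]=1,\qquad \psi'_i(\succsim_I)[U]\le\kappa_i(U)+\eps.
\]
If $X_i$ is finite, this also holds with $\eps=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume $\psi_i(\succsim_I)[U]>0$. Let $\mu$ be $\psi_i(\succsim_I)$ conditioned on $U$, and take the supremum over $\succsim'$ in \eqref{eq:Rdom}.

(2) Fix a probability measure $\mu$ on $U$, and let $c$ be the corresponding supremum in the definition of $\kappa_i(U)$. For $\theta\in[0,1]$ we define a rule $f^\theta$ for $i$. Each type $\succsim'$ determines two objects.

First, let $b(\succsim')$ be a best element of $\bar X_i\setminus U$, chosen in $X_i$ if possible. It exists because $X_i\setminus U$ is compact.

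Second, let $\mu^\theta_{\succsim'}$ be the best $\theta$-fraction of $\mu$. Precisely, let $v$ represent $\succsim'$, and choose $s$ with $\mu[v>s]\le\theta\le\mu[v\ge s]$. Take $\mu$ on $\{v>s\}$, and add the multiple of $\mu$ on $\{v=s\}$ that makes the total mass $\theta$. Every upper set $V$ of $\succsim'$ is contained in $\{v>s\}$ or contains $\{v\ge s\}$. Hence $\mu^\theta_{\succsim'}[V]=\min\{\theta,\mu[V]\}$.

The lottery $f^\theta(\succsim')$ agrees with $\mu^\theta_{\succsim'}$ on $\{x:x\succ' b(\succsim')\}$ and puts the remaining probability on $b(\succsim')$. It is IR because $b(\succsim')\succsim' o_i$. For every upper set $V$ of $\succsim'$,
\begin{equation}\label{eq:greedy}
f^\theta(\succsim')[V]=
\begin{cases}
\min\{\theta,\mu[V]\}&\text{if }V\subseteq U,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, in the first case $b(\succsim')\notin V$, so every element of $V$ is strictly better than $b(\succsim')$. In the second case $b(\succsim')\in V$.

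Under any report, the restriction of the lottery to $U$ is at most $\mu$ and has mass at most $\theta$. So no report gives $V$ more than \eqref{eq:greedy}, and $f^\theta$ is strategy-proof.\footnote{For finite $X_i$, this rule is the greedy algorithm of \citet{edmonds} for the submodular function on the right of \eqref{eq:greedy}.}

If $W(\succsim')\not\subseteq U$, then $b(\succsim')\in X_i$ and the participation size is one. If $W(\succsim')\subseteq U$, then $b(\succsim')=o_i$ and the size is $\min\{\theta,\mu[A(\succsim')]\}$, which equals $\mu[A(\succsim')]$ for all $\theta\ge c$. So $f^1$ and $f^c$ are size-equivalent.

By \eqref{eq:greedy}, $f^1$ weakly stochastically dominates $f^c$, $f^1(\succsim_i)[U]=1$, and $f^c(\succsim_i)[U]=c$. Choose $\mu$ with $c\le\kappa_i(U)+\eps$, and let $\psi$ and $\psi'$ serve $i$ alone according to $f^1$ and $f^c$. For finite $X_i$, the infimum over $\mu$ is attained.
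\end{proof}

We can now state the exact scope of Zhang's theorem.

\begin{corollary}\label{cor:random}
Assume Regularity and Solo service. Among IR and strategy-proof mechanisms, the following are equivalent:
\begin{enumerate}
\item[(a)] weak size dominance implies weak stochastic dominance;
\item[(b)] size-equivalence implies welfare-equivalence;
\item[(c)] $\kappa_i(U)=1$ for every $i$ and every target $U$ of every preference in $\R_i$.
\end{enumerate}
The implication from (c) to (a) needs neither assumption. The two dominance relations coincide if and only if (c) and NI both hold.
\end{corollary}

\begin{proof}
Clearly (a) implies (b), and Theorem \ref{thm:constant}(2) shows that (b) implies (c).

Assume (c), and let $V$ be a nonempty upper set of $\succsim_i$. If $o_i\in V$, IR gives $V$ probability one. Otherwise choose $a_n\notin V$ with $a_n\succsim_i o_i$ whose utilities increase to the supremum of utility outside $V$. Take the sequence constant if the supremum is attained. The targets $\{x:x\succ_i a_n\}$ decrease to $V$, so Theorem \ref{thm:constant}(1) gives (a).

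Under NI, the size of an IR lottery is the probability of the upper set $A(\succsim_i)$. So stochastic dominance implies size dominance, as Zhang observes. If NI fails, some type of some agent is indifferent between his outside option and an outcome $x$. Offer $x$ to this agent alone. Breaking ties for or against $x$ gives two welfare-equivalent mechanisms that are not size-equivalent.
\end{proof}

\begin{remark}
Zhang's richness implies (c). Under it, every set $\{x:x\succsim_i b\}$ with $b\succ_i o_i$ equals $A(\succsim')=W(\succsim')$ for some $\succsim'$, possibly $\succsim_i$ itself. Every target is a countable increasing union of such sets.

For finite $X_i$, taking $\mu$ uniform shows that $\kappa_i(U)=1$ if and only if $A(\succsim')=W(\succsim')=U$ for some $\succsim'\in\R_i$. This is strictly weaker than Zhang's condition. The domain with the four lists of acceptable objects $abc$, $ba$, $a$ and $b$ satisfies (c), but has no type that accepts exactly $\{a,b\}$ and ranks $b$ last.
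\end{remark}

The same construction shows that AM's assumption cannot be weakened. The ``if'' part of the next corollary is due to them.

\begin{corollary}\label{cor:det}
Assume Regularity and Solo service. Weak size dominance implies weak Pareto dominance among deterministic, IR and strategy-proof mechanisms if and only if AM's richness holds. For finite outcome sets, this is the case if and only if every target has positive coverage.
\end{corollary}

\begin{proof}
AM's richness is equivalent to the following statement: each point $b$ of each target $U$ lies in $A(\succsim')$ for some $\succsim'$ with $W(\succsim')\subseteq U$. The only targets not mentioned in their condition have the form $U=A(\succsim_i)=W(\succsim_i)$, and there $\succsim_i$ itself serves.

Suppose the statement holds and $\psi'$ weakly size dominates $\psi$. If $\psi$ gives $b$ to $i$ while $\psi'$ gives him a worse outcome $a$, then \eqref{eq:Rdom} with $U=\{x:x\succ_i a\}$ reads $0\ge1$.

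If the statement fails at $(U,b)$, take $\mu$ to be the point mass at $b$ in the proof of Theorem \ref{thm:constant}(2). Then $c=0$. The rules $f^1$ and $f^0$ are deterministic and size-equivalent, but not welfare-equivalent.

Finally, for finite $U$ the statement gives $\kappa_i(U)\ge1/|U|$, and its failure gives $\kappa_i(U)=0$.
\end{proof}

\begin{example}[Regularity cannot be dropped]
Consider one agent with outcomes $a,x_1,x_2,\ldots$ and strict preferences. For each $n$, type $\succsim^n$ accepts exactly $a$ and $x_n$, in this order. One further type $\succsim^*$ accepts exactly the outcomes $x_n$ and prefers higher indices. The target $\{a\}$ has coverage zero.

For any IR and strategy-proof rule $f$, the probability $f(\succsim^n)[a]$ does not depend on $n$. Also $f(\succsim^n)[x_n]\le f(\succsim^*)[\{x_m:m\ge n\}]\to0$. So the probability of $a$ is the limit of the participation sizes of the types $\succsim^n$, and the conclusion of Theorem \ref{thm:constant}(2) fails.
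\end{example}

\subsection{Cardinal mechanisms}

We now let agents report von Neumann--Morgenstern utilities. Each $X_i$ is a compact metric space. The domain $\D_i$ is a nonempty set of continuous functions on $X_i$, and the outside option is worth zero. We identify a lottery with its restriction to $X_i$, a measure $k$ of mass at most one, and write $\ip{v}{k}=\int v\,dk$.

It now matters when the outside option can be taken. We treat two timings together.
\begin{itemize}
\item Under \emph{early exit}, an agent can leave only before the draw. Put $\hat v=v$ and $Z(v)=X_i$.
\item Under \emph{late exit}, he can reject the realized outcome. Put $\hat v=\max\{v,0\}$ and $Z(v)=\{x\in X_i:v(x)\ge0\}$.
\end{itemize}
A mechanism $\psi$ is \emph{incentive feasible} if, for all $u_I$, $i$ and $u'_i$, the measure $\psi_i(u_I)$ is concentrated on $Z(u_i)$ and
\[
\ip{\hat u_i}{\psi_i(u_I)}\ge\max\big\{0,\ \ip{\hat u_i}{\psi_i(u'_i,u_{-i})}\big\}.
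\]
An IR and strategy-proof ordinal mechanism is incentive feasible under both timings.

\begin{definition}
$\D_i$ is \textbf{shift-rich} if the following holds for every $u\in\D_i$, every $t$ with $0<t<\max u$, every probability measure $\mu$ on $X_i$, and every $\eps>0$. With $w=u-t$, some positive multiple $v$ of a member of $\D_i$ satisfies
\begin{equation}\label{eq:shift}
v\le w+\eps\ \text{ on }Z(v)\qquad\text{and}\qquad\ip{\hat v}{\mu}\ge\ip{\hat w}{\mu}-\eps.
\end{equation}
\end{definition}

For finite $X_i$ and early exit, this says that each $u-t$ is a limit of positive multiples of members of $\D_i$. To see this, take $\mu$ uniform.

\begin{theorem}\label{thm:cardinal}
Fix either timing.
\begin{enumerate}
\item Suppose every $\D_i$ is shift-rich. If $\psi$ and $\psi'$ are incentive feasible and $\psi'$ weakly size dominates $\psi$, then $\ip{u_i}{\psi'_i(u_I)}\ge\ip{u_i}{\psi_i(u_I)}$ for all $i$ and $u_I$.
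\item Suppose some $\D_i$ is not shift-rich and Solo service holds. Then there are incentive feasible $\psi$ and $\psi'$ such that $\psi'$ weakly size dominates $\psi$, yet every type weakly prefers $\psi$ and some type strictly prefers it. Under early exit they can be taken size-equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is proved in the Appendix. For (1), fix $i$, $u=u_i$ and $u_{-i}$, and let $M=\max u$. If $M\le0$, both expected utilities are zero. So let $M>0$.

Let $K$ consist of the zero measure and all lotteries that $i$ can obtain from $\psi$ against $u_{-i}$. Define $K'$ likewise for $\psi'$, and put
\[
H(t)=\sup_{k\in K}\ip{\widehat{u-t}}{k},\qquad G(t)=\sup_{k\in K'}\ip{\widehat{u-t}}{k}.
\]
These functions are nonnegative and $1$-Lipschitz, and they vanish at $M$. We must show that $H(0)\le G(0)$.

Fix $t\in(0,M)$ and $\eps>0$, and put $w=u-t$. Choose $k\in K$ and $k'\in K'$ attaining $H(t)$ and $G(t)$ within $\eps$. Choose a probability measure $\mu\ge(k+k')/2$, and take $v$ as in \eqref{eq:shift}. The function $\hat w+\eps-\hat v$ is nonnegative on $X_i$, and its $\mu$-integral is at most $2\eps$. So its $k$-integral is at most $4\eps$, and $\ip{\hat v}{k}\ge H(t)-5\eps$.

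Let $p$ and $p'$ be the lotteries that $\psi$ and $\psi'$ give to a type of which $v$ is a positive multiple. Since $p$ is concentrated on $Z(v)$ and is optimal for that type,
\[
\ip{w}{p}\ge\ip{\hat v}{p}-\eps\ge\ip{\hat v}{k}-\eps\ge H(t)-6\eps.
\]
Likewise $\ip{w}{p'}\ge G(t)-6\eps$. For $\tau>0$ we have $H(t+\tau)\ge\ip{w-\tau}{p}$ and $G(t-\tau)\ge\ip{w+\tau}{p'}$. Therefore
\[
H(t)-H(t+\tau)-6\eps\le\tau p[X_i]\le\tau p'[X_i]\le G(t-\tau)-G(t)+6\eps.
\]
Letting $\eps\to0$ gives $H(t)-H(t+\tau)\le G(t-\tau)-G(t)$. Take $\tau=M/N$ and sum over $t=\tau,\ldots,(N-1)\tau$. This yields $H(\tau)\le G(0)-G(M-\tau)\le G(0)$. Now let $N\to\infty$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Object assignment with short lists}

Suppose there are $m$ schools. A student with a good private option accepts at most $\ell\ge1$ of them, and a student without one accepts them all. The domain consists of all strict preferences of these two kinds.

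\begin{proposition}
On this domain AM's richness holds. For a student who accepts all schools, the set of his top $k<m$ schools has coverage $\min\{1,\ell/k\}$.
\end{proposition}

\begin{proof}
Every singleton is an acceptable set, which gives AM's richness. The acceptable sets inside the top $k$ schools are the subsets with at most $\ell$ elements. Under any $\mu$, the heaviest of them has mass at least $\min\{1,\ell/k\}$. Equality holds for the uniform measure.
\end{proof}

So participation determines welfare for deterministic mechanisms on this domain. For size-equivalent random mechanisms and $\ell<k<m$, the probabilities of a top-$k$ school can differ by the factor $k/\ell$, and by no more.

\begin{example}
Take one student, schools $a,b,c$, and $\ell=1$. Mechanism $\psi$ offers the menus $\{a,c\}$ and $\{b,c\}$ with equal probability. Mechanism $\psi'$ offers $\{a,b,c\}$ and $\{c\}$ with equal probability. In both, a student who accepts only $a$ or only $b$ participates with probability $1/2$, and one who accepts $c$ participates surely. Yet the type $a\succ b\succ c\succ\emptyset$ receives $(\frac12a,\frac12b)$ from $\psi$ and $(\frac12a,\frac12c)$ from $\psi'$.
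\end{example}

\subsection{Allocation with payments}

Let $X_i=Y\times[0,\infty)$, where $Y$ is a finite set of goods and the second coordinate is a payment $\pi$. A valuation $v\in\mathbb{R}^Y$ ranks outcomes by $v(y)-\pi$. Suppose that whenever $v$ is in the domain, so is $v-t$ for $0<t<\max v$. Strategy-proofness in the sense of Section \ref{sec:model} means that truth-telling is optimal under every attitude to risk.

A type who strictly accepts something is indifferent between leaving and buying a good at its value. So Zhang's richness fails whenever such a type exists. Corollary \ref{cor:random} still applies.

\begin{proposition}
Let $\psi$ and $\psi'$ be IR and strategy-proof. If every agent is always at least as likely to receive a good under $\psi'$ as under $\psi$, then $\psi'$ weakly stochastically dominates $\psi$.
\end{proposition}

\begin{proof}
A target has the form $U=\{(y,\pi):v(y)-\pi>t\}$ with $0\le t<\max v$. For large $n$, the valuation $v-t-1/n$ is in the domain and its weakly acceptable set lies in $U$. The strictly acceptable sets of these valuations increase to $U$. Hence $\kappa_i(U)=1$.
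\end{proof}

\subsection{Cardinal improvements of non-wasteful mechanisms}

In the object assignment model, an IR allocation is \emph{non-wasteful} if no agent receives, with positive probability, something worse than an object whose supply is not exhausted. \citet{erdil} proves that a non-wasteful and strategy-proof mechanism cannot be improved by another strategy-proof ordinal mechanism. Zhang recovers this from his theorem, using the fact that an improvement raises participation.

That fact fails for cardinal mechanisms. Suppose $u(a)=3$ and $u(b)=1$, and the agent is offered $b$ for sure. Adding a half chance of $a$ to his menu raises his utility and halves his participation. Erdil's conclusion nevertheless survives, by an adaptation of his truncation argument.

\begin{proposition}
Let each $\D_i$ contain exactly the injective utilities on $O\cup\{\emptyset\}$ that vanish at $\emptyset$. Let $\psi$ be a non-wasteful and strategy-proof ordinal mechanism. Let $\psi'$ be a cardinal mechanism in which truth-telling always maximizes expected utility. If $\ip{u_i}{\psi'_i(u_I)}\ge\ip{u_i}{\psi_i(u_I)}$ for all $i$ and $u_I$, then the two mechanisms always give each agent the same lottery.
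\end{proposition}

\begin{proof}
Otherwise, choose a profile $u_I$ at which they differ and the total number of acceptable objects is minimal. Write $p=\psi(u_I)$ and $p'=\psi'(u_I)$. Fix $i$, and let his acceptable set be $A_i=\{x_1,\ldots,x_k\}$ in decreasing order of utility. Put $U_j=\{x_1,\ldots,x_j\}$ and $d_j=p'_i[U_j]-p_i[U_j]$.

For $1\le j<k$, choose $v\in\D_i$ with acceptable set $U_j$ and uniformly within $\eps$ of the indicator of $U_j$. By minimality, the two mechanisms agree at $(v,u_{-i})$. Type $v$ does not gain by reporting $u_i$ to $\psi'$, and $\psi$ is strategy-proof. Hence
\[
p'_i[U_j]\le\psi_i(v,u_{-i})[U_j]+2\eps\le p_i[U_j]+2\eps.
\]
So $d_j\le0$ for $j<k$. If $k\ge1$, summation by parts gives
\[
0\le\ip{u_i}{p'_i-p_i}=\sum_{j<k}\big(u_i(x_j)-u_i(x_{j+1})\big)d_j+u_i(x_k)d_k+\sum_{x\in O\setminus A_i}u_i(x)p'_i[x].
\]
If $d_k\le0$, every term is nonpositive and so vanishes, which gives $p'_i=p_i$. If $k=0$, both lotteries are the outside option.

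Thus every agent in the nonempty set $J=\{i:p'_i\ne p_i\}$ has $p_i[A_i]<p'_i[A_i]\le1$. By non-wastefulness, $p$ exhausts every object in $B=\bigcup_{i\in J}A_i$. But $p'_i[B]>p_i[A_i]=p_i[B]$ for $i\in J$, and the other agents' lotteries are unchanged. So $p'$ exceeds the supply of $B$, a contradiction.
\end{proof}

In particular, deferred acceptance with fixed strict priorities admits no strategy-proof Pareto improvement, even by a mechanism that randomizes and uses preference intensities.

\section{Conclusion}\label{sec:conc}

Participation probabilities reveal an agent's welfare to the extent that his upper contour sets can be covered by acceptable sets from his domain. Deterministic mechanisms require each point to be covered. Random mechanisms require each lottery to be almost entirely covered by a single set.

Two cases remain open. Our converses use Solo service, which fails in markets such as marriage with reports from both sides. For cardinal mechanisms that are ex post IR but give a misreporting agent no right to reject, Theorem \ref{thm:cardinal} shows that the early-exit condition is sufficient and the late-exit condition is necessary. We have not determined the exact condition for that class.

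\appendix
\section{Proof of Theorem \ref{thm:cardinal}(2)}

Suppose shift-richness of $\D_i$ fails at $(u,t,\mu,\eps)$, and put $w=u-t$. We serve only agent $i$ and drop his index. Let $a$ maximize $w$, so that $w(a)>0$. Let $\nu$ be the restriction of $\mu$ to $Z(w)$, and let $\delta_x$ denote the point mass at $x$.

In Steps one to four we assume that there is $b\in X$ with $w(b)<w(a)$ and, under late exit, $w(b)>0$. Under early exit such a $b$ always exists. Otherwise $u$ is constant, and $v=w$ is a positive multiple of $u$ satisfying \eqref{eq:shift}.

\medskip
\textbf{Step one: the menu.} Let $q=(1-2\eta)\delta_a+\eta(\delta_b+\nu)$, where $\eta\in(0,1/2)$ is small enough that $\ip{\hat w}{q}>0$. Fix $\gamma>0$ with $2\gamma<\min\{\eps,\ip{\hat w}{q}\}$. For a continuous function $z$ on $X$, define
\begin{gather*}
\alpha(z)=\frac{z(a)-z(b)}{w(a)-w(b)},\qquad\beta(z)=z(a)-\alpha(z)w(a),\qquad e_z=z-\alpha(z)\hat w-\beta(z),\\
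r(z)=\max\Big\{\max_{x\in X}e_z(x),\ -\ip{e_z}{\nu}\Big\}.
\end{gather*}
The function $e_z$ vanishes at $a$ and $b$, so $r(z)\ge0$.

We regard linear functionals of $z$ as signed measures. Then $\alpha$ and $\beta$ are combinations of $\delta_a$ and $\delta_b$, with total masses zero and one respectively. Let $L$ consist of the signed measures
\[
\ell_x:z\mapsto e_z(x)-\gamma\alpha(z)\quad(x\in X),\qquad\ell_\nu:z\mapsto-\ip{e_z}{\nu}-\gamma\alpha(z).
\]
Each has total mass zero. Each equals $\delta_x$ or $-\nu$ plus a combination of $\delta_a$ and $\delta_b$ with uniformly bounded coefficients. So for small $\rho\in(0,1)$, the menu
\[
K=\{0,\ q-\rho\beta\}\cup(q+\rho L)
\]
consists of nonnegative measures of mass at most one. The maxima of $\ip{z}{k}$ over its three parts are attained, and they equal
\begin{equation}\label{eq:values}
0,\qquad\ip{z}{q}-\rho\beta(z),\qquad\ip{z}{q}-\rho\big(\gamma\alpha(z)-r(z)\big).
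\end{equation}

\medskip
\textbf{Step two: the mechanisms.} Under $\psi'$ the agent selects a best lottery from $K$. Under $\psi$ he selects one from $K\cup\{q\}$. He makes the same selection in both, unless he strictly prefers $q$ to every member of $K$. In that case we say that he \emph{switches}.

Under early exit the selected lottery is final. Type $v$ ranks lotteries by $\ip{z_v}{k}$, where $z_v=v$.

Under late exit, let $F=\{x\in X:w(x)\le-\gamma\}$. After the draw the agent may exchange the result, even if it is $o$, for any element of $F\cup\{o\}$. He does so optimally, breaking ties in favor of participation. Let $y(v)$ be the maximum of $v$ on $F\cup\{o\}$. A lottery $k$ is then worth $y(v)+\ip{z_v}{k}$, where $z_v=\max\{v-y(v),0\}$.

The mechanisms make these choices on behalf of the reported type. They are incentive feasible, since leaving, misreporting and, under late exit, rejecting the outcome only reproduce available choices. Every type weakly prefers $\psi$, which has the larger menu.

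\medskip
\textbf{Step three: type $u$ switches.} We have $z_u=\widehat{w+t'}$, where $t'=t$ under early exit and $t'=t-y(u)$ under late exit. In both cases $t'>0$, because $y(u)\le\max\{0,t-\gamma\}$. So $\alpha(z_u)=1$ and $\beta(z_u)=t'$. The function $e_{z_u}$ is nonpositive and vanishes on $Z(w)$, so $r(z_u)=0$. Also $\ip{z_u}{q}\ge\ip{\hat w}{q}>0$. All three values in \eqref{eq:values} are therefore below $\ip{z_u}{q}$, and type $u$ strictly prefers $\psi$.

\medskip
\textbf{Step four: $\psi'$ weakly size dominates $\psi$.} It suffices to consider a type $v\in\D$ who switches. Under late exit, if $Z(v)$ meets $F$, he participates surely in both mechanisms. In all other cases $z:=z_v=\hat v$, and a lottery $k$ gives him the participation size $k[Z(v)]$.

Write $\alpha,\beta,r$ for the values at $z$. Since $v$ switches, \eqref{eq:values} gives $\beta>0$ and $0\le r<\gamma\alpha$. In particular, $\alpha>0$. We claim that
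\begin{equation}\label{eq:claim}
\beta+r>\gamma\alpha.
\end{equation}
Suppose not. Then $z/\alpha\le\hat w+\gamma$. On $Z(v)$ we have $z=v$ and $\hat w\le w+\gamma$; under late exit the latter holds because $Z(v)$ misses $F$. So $v/\alpha\le w+\eps$ on $Z(v)$. Moreover,
\[
\ip{\hat v/\alpha}{\mu}\ge\ip{z/\alpha}{\nu}\ge\ip{\hat w}{\nu}-r/\alpha\ge\ip{\hat w}{\mu}-\gamma.
\]
Thus $v/\alpha$ satisfies \eqref{eq:shift}. This contradiction proves \eqref{eq:claim}.

By \eqref{eq:claim}, the third value in \eqref{eq:values} exceeds the second. It also exceeds the first, since
\[
\ip{z}{q}=\alpha\ip{\hat w}{q}+\beta\,q[X]+\eta\ip{e_z}{\nu}\ge2\gamma\alpha-r>\rho(\gamma\alpha-r).
\]
So under $\psi'$ the agent selects $q+\rho\ell$, where $\ell\in L$ maximizes $\ip{z}{\ell}$. It remains to show that $\ell[Z(v)]\ge0$.

Under early exit, $\ell[Z(v)]=\ell[X]=0$, and the mechanisms are size-equivalent. Under late exit, $z=\alpha w+\beta>0$ at $a$ and $b$, so $a,b\in Z(v)$. If $\ell=\ell_x$, then $e_z(x)=r\ge0$. So $z(x)\ge\beta>0$, and $\ell$ vanishes outside $Z(v)$. If $\ell=\ell_\nu$, then $\ell$ equals $-\nu$ outside $Z(v)$. In both cases $\ell[X]=0$ implies $\ell[Z(v)]\ge0$.

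\medskip
\textbf{Step five: the remaining case.} Suppose exit is late and $w(a)$ is the only positive value of $w$. Let $0<\tau<\min\{\eps/2,w(a)\}$. Any $v$ satisfying \eqref{eq:shift} for $(u,t+\tau,\mu,\eps/2)$ satisfies it for $(u,t,\mu,\eps)$. So we may replace $t$ by $t+\tau$ and $\eps$ by $\eps/2$, and update $w$ and $\nu$. There is then $\gamma\in(0,\eps/2)$ such that $F=\{w\le-\gamma\}$ is the complement of the set of maximizers of $w$.

Repeat Steps one and two with
\[
q=(\delta_a+\nu)/4,\qquad\alpha(z)=z(a)/w(a),\qquad\beta=0,\qquad K=\{0\}\cup(q+\rho L).
\]
The members of $L$ need not have mass zero now, but $K$ still consists of lotteries for small $\rho$. The function $z_u$ is a positive multiple of $\hat w$. Hence $r(z_u)=0<\alpha(z_u)$ and $\ip{z_u}{q}>0$, so type $u$ switches.

Any type $v$ who switches has $0\le r<\gamma\alpha$. If $Z(v)$ missed $F$, the argument for \eqref{eq:claim} would show that $v/\alpha$ satisfies \eqref{eq:shift}. So $Z(v)$ meets $F$, and this type participates surely in both mechanisms. The mechanisms are therefore size-equivalent. \qed

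\end{document}
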